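\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\E}{{\mathfrak{E}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\CDN}{{\mathsf{D}}}
\newcommand{\sN}{{\mathsf{N}}}
\newcommand{\sQ}{{\mathsf{Q}}}
\newcommand{\mk}{{\mathsf{mk}}}
\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\bn}{{\mathsf{bn}}}
\newcommand{\St}{{\mathscr{S}}}
\newcommand{\LB}{{\mathfrak{L}}}
\newcommand{\DB}{{\mathscr{D}}}
\newcommand{\module}[1]{{\mathscr{#1}}}
\newcommand{\sa}[1]{{\mathfrak{sa}({#1})}}
\newcommand{\inner}[2]{{\langle{#1},{#2}\rangle}}
\newcommand{\mprop}{{\mathsf{\Lambda}^{\mathsf{mod}}}}
\newcommand{\dprop}{{\mathsf{\Lambda}^{\ast\mathsf{mod}}}}
\DeclareMathOperator{\dis}{dis}
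\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title[A Quantitative Coincidence Theorem]{A Quantitative Coincidence Theorem for the Modular Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

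\begin{abstract}
Latr\'emoli\`ere proved that the modular propinquity between two metrized quantum vector bundles vanishes exactly when they are fully quantum isometric. We extend this theorem to positive distances: we bound the modular propinquity, above and below, in terms of the least distortion of a correspondence, which is an intrinsic measure of the failure of two bundles to be isometric. Over bases of bounded diameter, the two quantities are H\"older equivalent for every choice of quasi-Leibniz inequalities. For $(C,D)$-quasi-Leibniz bases, they are Lipschitz equivalent if and only if $(C,D)\neq(1,0)$. We deduce an intrinsic criterion for convergence, and a Gromov precompactness theorem for bundles.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The quantum metric spaces of Connes \cite{Connes89} and Rieffel \cite{Rieffel98,Rieffel99} can be compared by several analogues of the Gromov-Hausdorff distance \cite{Rieffel00,Kerr03,Li03,L-quantum,L-dual}. In \cite{L-modular}, Latr\'emoli\`ere brought modules into this theory. His modular propinquity $\mprop$ is defined on metrized quantum vector bundles, which are Hilbert modules carrying a norm modeled on a connection. It is the infimum of the lengths of chains of bridges, called treks, along which all bundles obey three quasi-Leibniz inequalities prescribed by a triple of functions $(F,G,H)$. The main theorem of \cite{L-modular} is the coincidence property: the modular propinquity is zero precisely between fully quantum isometric bundles. Latr\'emoli\`ere later established the same property for a weaker metric, the dual modular propinquity $\dprop$, and showed that the function $G$ is not needed for it \cite{L-dualmod}.

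These results describe distance zero. The purpose of this paper is to describe every other distance in the same terms, by showing that two bundles are close exactly when they are almost fully quantum isometric, with explicit estimates in both directions.

The classical situation indicates what to look for. The Gromov-Hausdorff distance is defined through embeddings in a third space, and yet it equals half of the least distortion of a correspondence between the two given spaces \cite{Kalton99}, \cite[Theorem 7.3.25]{Burago01}. For two bundles, we consider three relations at once, which match states, elements of the Lipschitz unit balls, and elements of the unit balls of the D-norms. The distortion records by how much the three numbers:
\begin{equation*}
\varphi(a),\qquad \varphi(aa'),\qquad \varphi(\inner{\omega}{\omega'})
\end{equation*}
change when each argument is replaced by a partner. The relations need not be linear or continuous, no condition involves the module action, and no third algebra appears. We write $\dis$ for the infimum of the distortions. It vanishes exactly between fully quantum isometric bundles.

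Our main result, Theorem (\ref{main-thm}), compares $\dis$ with $\mprop$. If $F$ and $G$ exceed their Leibniz values by a factor $c>1$, then for all bundles:
\begin{equation*}
\tfrac18\dis \;\leq\; \mprop \;\leq\; K\dis,
\end{equation*}
where $K$ is explicit and depends only on $(F,G,H)$. The same holds for arbitrary $G$ and $H$ over $(C,D)$-quasi-Leibniz bases with $(C,D)\neq(1,0)$, with $K$ now depending on a bound for the diameters as well. The lower bound is always valid. For bounded diameters and $\dis\leq 1$, we obtain the upper bound $K\dis^{1/2}$ in the Leibniz case $(C,D)=(1,0)$, and $K\dis^{1/3}$ for any triple whatsoever. All these estimates hold for $\dprop$ too, and the theorem of \cite{L-modular} is their case of distance zero.

One would like the linear upper bound to hold for every triple. Theorem (\ref{counter-thm}) shows that it does not: in the Leibniz case, the ratio $\mprop/\dis$ is unbounded, even over finite dimensional bases of diameter at most $2$. This settles the question of Lipschitz equivalence for all pairs $(C,D)$. We do not know whether the exponents $1/2$ and $1/3$ are optimal.

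Two lines of earlier work are closest to ours. First, the estimates on target sets in \cite{L-quantum,L-modular,L-dualmod} show that a short trek or tunnel behaves like an approximate morphism, and our lower bound is a variant of them. Second, Li \cite{Li03} compared quantum metric spaces through the graphs of their multiplications on Lipschitz balls, inside a common normed space; our distortion is akin to his distance. The new content lies in the upper bounds, and in the counterexample. For the upper bounds, we must manufacture a bundle which satisfies the three quasi-Leibniz inequalities exactly, with the prescribed functions, out of data which is only approximately multiplicative. Rieffel's method \cite{Rieffel00} for joining two Lip-norms by means of pairs of states is our starting point, but it does not preserve these inequalities. We modify it so that they fail only by an additive error, and we then absorb this error.

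After recalling the definitions, we introduce correspondences, and we pass from treks to correspondences and back. We then prove the main theorem and construct the counterexample. In the last section, we show that convergence for the modular propinquity does not depend on $(F,G,H)$, and we characterize the totally bounded classes of bundles.

\section{The Modular Propinquity}

We collect in this section the notions from \cite{L-modular,L-dualmod} on which our work depends.

\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\St(\A)$ for its state space, and we identify scalars with multiples of the unit. For $a,a'\in\sa{\A}$, the symbol $a\diamond a'$ stands for either the Jordan product $a\circ a'=\Re(aa')$ or the Lie product $\{a,a'\}=\Im(aa')$. We set $\rad(a)=\min_{t\in\R}\|a-t\|$, and we call $a$ \emph{centered} when $\|a\|=\rad(a)$. Each $a\in\sa{\A}$ is uniquely $a_0+t$ with $a_0$ centered and $t\in\R$, and then $\|a\|=\|a_0\|+|t|$. By taking real and imaginary parts, we have for all $z\in\A$:
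\begin{equation}\label{numrad-eq}
\|z\|\leq 2\sup\{|\varphi(z)| : \varphi\in\St(\A)\}.
\end{equation}
\end{notation}

\begin{definition}[\cite{L-compact,L-modular}]
A triple $(F,G,H)$ of real functions of four, three and two nonnegative variables is \emph{admissible} when these functions are nondecreasing in each variable and:
\begin{equation*}
F(x,y,l,l')\geq xl'+yl,\qquad G(x,l,z)\geq (x+l)z,\qquad H(x,y)\geq 2xy.
\end{equation*}
For $C\geq1$ and $D\geq 0$, we set $F_{C,D}(x,y,l,l')=C(xl'+yl)+Dll'$. The function $F_{1,0}$ gives the Leibniz inequality.
\end{definition}

\begin{definition}[\cite{Rieffel98,Rieffel99,L-compact}]
An \emph{$F$-quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra $\A$ and a seminorm $\Lip$ on a dense Jordan-Lie subalgebra of $\sa{\A}$, with kernel $\R$ and with norm closed unit ball, such that:
\begin{enumerate}
\item $\mk(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ is a metric for the weak* topology of $\St(\A)$,
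\item $\Lip(a\diamond a')\leq F(\|a\|,\|a'\|,\Lip(a),\Lip(a'))$ for all $a,a'\in\dom\Lip$.
\end{enumerate}
\end{definition}

By Rieffel's criterion \cite{Rieffel98,Rieffel99,Ozawa05}, Condition (1) holds if and only if the set $\{a:\Lip(a)\leq1,\ \varphi(a)=0\}$ is totally bounded for some, or equivalently every, state $\varphi$. Closed bounded subsets of the unit ball of $\Lip$ are thus compact. The diameter of $(\St(\A),\mk)$ equals $2\sup\{\rad(a):\Lip(a)\leq 1\}$.

\begin{definition}[\cite{L-modular}]\label{bundle-def}
An \emph{$(F,G,H)$-metrized quantum vector bundle}, or \emph{bundle} for short, is a tuple $\Omega=(\module{M},\inner{\cdot}{\cdot},\CDN,\A,\Lip)$, where $(\A,\Lip)$ is an $F$-quantum compact metric space, $\module{M}$ is a left Hilbert $\A$-module, and $\CDN$ is a norm on a dense complex subspace of $\module{M}$, such that for all $a\in\dom\Lip$ and $\omega,\omega'\in\dom\CDN$:
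\begin{enumerate}
\item $\|\omega\|\leq\CDN(\omega)$, and the unit ball of $\CDN$ is norm compact,
\item $\CDN(a\omega)\leq G(\|a\|,\Lip(a),\CDN(\omega))$,
\item $\max\{\Lip(\Re\inner{\omega}{\omega'}),\Lip(\Im\inner{\omega}{\omega'})\}\leq H(\CDN(\omega),\CDN(\omega'))$.
\end{enumerate}
We denote the unit balls of $\Lip$ and $\CDN$ by $\LB(\Omega)$ and $\DB(\Omega)$, and we set $\kk(\omega,\omega')=\sup\{\|\inner{\omega-\omega'}{\xi}\|:\xi\in\DB(\Omega)\}$. The \emph{diameter} of $\Omega$ is that of $(\St(\A),\mk)$.

A \emph{full quantum isometry} between two bundles is a *-isomorphism $\theta$ of their algebras preserving the seminorms $\Lip$, together with a linear bijection $\Theta$ of their modules preserving the norms $\CDN$, such that $\Theta(a\omega)=\theta(a)\Theta(\omega)$ and $\inner{\Theta\omega}{\Theta\omega'}=\theta(\inner{\omega}{\omega'})$.
\end{definition}

\begin{convention}
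Applying the three inequalities to scalar multiples shows that the class of bundles does not change if $F$, $G$ and $H$ are replaced by the admissible triple:
\begin{equation*}
\inf_{s,t>0}\frac{F(sx,ty,sl,tl')}{st},\qquad \inf_{s,t>0}\frac{G(sx,sl,tz)}{st},\qquad \inf_{s,t>0}\frac{H(sx,ty)}{st}.
\end{equation*}
We fix an admissible triple for which this replacement, which does not affect $F_{C,D}$, has been made. We put:
\begin{equation*}
f(r,s)=F(r,s,1,1),\quad g(r)=G(r,1,1),\quad h=H(1,1),\quad q=hf(1,1).
\end{equation*}
Thus $f(r,s)\geq r+s$, $g(r)\geq r+1$, $h\geq2$, and $f(tr,t's)\leq tt'f(r,s)$ for $t,t'\geq1$. By homogeneity, and since the case of scalar $a$ is automatic, the three inequalities are equivalent to:
\begin{equation}\label{balls-eq}
\begin{gathered}
\Lip(a\diamond a')\leq f(\|a\|,\|a'\|),\qquad \CDN(a\omega)\leq g(\|a\|),\\
\max\{\Lip(\Re\inner{\omega}{\omega'}),\Lip(\Im\inner{\omega}{\omega'})\}\leq h
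\end{gathered}
\end{equation}
for all $a,a'\in\LB(\Omega)$ and $\omega,\omega'\in\DB(\Omega)$.
\end{convention}

The following setting will be used repeatedly.

\begin{hypothesis}\label{pair-hyp}
Let $\Omega_\A=(\module{M},\inner{\cdot}{\cdot},\CDN_{\module{M}},\A,\Lip_\A)$ and $\Omega_\B=(\module{N},\inner{\cdot}{\cdot},\CDN_{\module{N}},\B,\Lip_\B)$ be two bundles, and let $\Delta\geq1$ be an upper bound for their diameters. We regard $\module{P}=\module{M}\oplus\module{N}$ as a Hilbert module over $\D=\A\oplus\B$, and we set:
\begin{equation*}
\Lip_0(a,b)=\max\{\Lip_\A(a),\Lip_\B(b)\},\qquad \CDN_0(\omega,\eta)=\max\{\CDN_{\module{M}}(\omega),\CDN_{\module{N}}(\eta)\}.
\end{equation*}
By monotonicity of $f$ and $g$, the pair $(\Lip_0,\CDN_0)$ satisfies Inequalities (\ref{balls-eq}).
\end{hypothesis}

\begin{definition}[\cite{L-modular}]
A \emph{modular bridge} from $\Omega_\A$ to $\Omega_\B$ consists of a unital C*-algebra $\E$, unital *-monomorphisms $\pi:\A\to\E$ and $\pi':\B\to\E$, a nonempty family $(\omega_j,\eta_j)_{j\in J}$ in $\DB(\Omega_\A)\times\DB(\Omega_\B)$, and an element $x\in\E$ of norm $1$ whose \emph{level set}:
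\begin{equation*}
\St_1=\{\chi\in\St(\E):\chi(ex)=\chi(xe)=\chi(e)\text{ for all }e\in\E\}
\end{equation*}
is not empty. With $\bn(a,b)=\|\pi(a)x-x\pi'(b)\|$, four numbers are attached to it:
\begin{enumerate}
\item the \emph{height} $\varsigma$ is the larger of the Hausdorff distances, for $\mk$, from $\St_1\circ\pi$ to $\St(\A)$ and from $\St_1\circ\pi'$ to $\St(\B)$,
\item the \emph{basic reach} $\varrho_\flat$ is the larger of $\sup_a\inf_b\bn(a,b)$ and $\sup_b\inf_a\bn(a,b)$, where $a\in\LB(\Omega_\A)$ and $b\in\LB(\Omega_\B)$,
\item the \emph{modular reach} is $\varrho^\sharp=\sup_{j,k\in J}\bn(\inner{\omega_j}{\omega_k},\inner{\eta_j}{\eta_k})$,
\item the \emph{imprint} $\varpi$ is the larger of the Hausdorff distances, for $\kk$, from $\{\omega_j:j\in J\}$ to $\DB(\Omega_\A)$ and from $\{\eta_j:j\in J\}$ to $\DB(\Omega_\B)$.
\end{enumerate}
Its \emph{length} is $\max\{\varsigma,\varrho_\flat,\varrho^\sharp+\varpi\}$. A \emph{trek} is a finite chain of modular bridges between bundles, and its length is the sum of their lengths. The \emph{modular propinquity} $\mprop(\Omega_\A,\Omega_\B)$ is the infimum of the lengths of the treks from $\Omega_\A$ to $\Omega_\B$.
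\end{definition}

\begin{definition}[\cite{L-dualmod}]
A \emph{modular tunnel} from $\Omega_\A$ to $\Omega_\B$ is a tuple $\Xi$ over an algebra $\E$, as in Definition (\ref{bundle-def}) except that Condition (2) is not required, together with two surjective morphisms of Hilbert modules, over *-epimorphisms $\theta_\A:\E\to\A$ and $\theta_\B:\E\to\B$, such that $\LB(\Xi)$ and $\DB(\Xi)$ are mapped onto the corresponding balls of $\Omega_\A$ and $\Omega_\B$. Its \emph{extent} is the larger of the Hausdorff distances from $\St(\E)$ to $\St(\A)\circ\theta_\A$ and to $\St(\B)\circ\theta_\B$. The \emph{dual modular propinquity} $\dprop(\Omega_\A,\Omega_\B)$ is the infimum of these extents.
\end{definition}

\section{Modular Correspondences}

We now define our approximate version of a full quantum isometry. Hypothesis (\ref{pair-hyp}) is in force throughout this section.

\begin{notation}
A \emph{correspondence} between two sets is a subset of their product which projects onto both of them. A correspondence $S$ between $\St(\A)$ and $\St(\B)$ defines a *-invariant seminorm on $\D$, which vanishes on the unit:
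\begin{equation*}
|(a,b)|_S=\sup\{|\varphi(a)-\psi(b)|:(\varphi,\psi)\in S\}.
\end{equation*}
\end{notation}

\begin{lemma}\label{spectrum-lemma}
Let $S$ be a correspondence between $\St(\A)$ and $\St(\B)$, and let $d=(a,b)\in\sa{\D}$. The largest spectral values of $a$ and $b$ differ by at most $|d|_S$, and so do their smallest spectral values, their norms, and the numbers $\rad(a)$ and $\rad(b)$. If $\Lip_0(d)\leq1$, then $2\rad(d)\leq\Delta+|d|_S$.
\end{lemma}

\begin{proof}
The extreme spectral values of a self-adjoint element are its extreme values on states, which gives the first assertions. One coordinate of $d$ has the same largest spectral value as $d$. Its spectrum has diameter at most $\Delta$ when $\Lip_0(d)\leq 1$, and its smallest spectral value is within $|d|_S$ of that of $d$.
\end{proof}

\begin{definition}\label{dis-def}
A \emph{modular correspondence} from $\Omega_\A$ to $\Omega_\B$ is a triple $(S,U,V)$ of correspondences:
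\begin{equation*}
S\subseteq\St(\A)\times\St(\B),\quad U\subseteq\LB(\Omega_\A)\times\LB(\Omega_\B),\quad V\subseteq\DB(\Omega_\A)\times\DB(\Omega_\B).
\end{equation*}
We view $U$ inside $\D$ and $V$ inside $\module{P}$. The \emph{distortion} of $(S,U,V)$ is the infimum of all $\delta\geq0$ such that, for all $d,d'\in U$ and $\xi,\xi'\in V$:
\begin{equation*}
|d|_S\leq\delta,\qquad |dd'|_S\leq\delta f(\|d\|,\|d'\|),\qquad |\inner{\xi}{\xi'}|_S\leq\delta h.
\end{equation*}
The infimum of the distortions of all modular correspondences from $\Omega_\A$ to $\Omega_\B$ is denoted by $\dis(\Omega_\A,\Omega_\B)$.
\end{definition}

Each error is thus measured against the bound which Inequalities (\ref{balls-eq}) give for the Lipschitz seminorm of the element involved. The next proposition justifies thinking of a modular correspondence as an approximate full quantum isometry.

\begin{proposition}\label{zero-prop}
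We have $\dis(\Omega_\A,\Omega_\B)=0$ if and only if there is a full quantum isometry from $\Omega_\A$ to $\Omega_\B$.
\end{proposition}

\begin{proof}
Given a full quantum isometry $(\theta,\Theta)$, the pairs $(\psi\circ\theta,\psi)$ and the graphs of $\theta$ and $\Theta$ over the unit balls form a modular correspondence of distortion zero.

Conversely, let the distortions of $(S_n,U_n,V_n)$ tend to $0$, and fix a free ultrafilter on the integers. Let $S$, $U$ and $V$ be the sets of limits along this ultrafilter of bounded sequences whose $n$-th term is in $S_n$, $U_n$ and $V_n$ respectively. The limits, which are weak* limits for states and norm limits otherwise, exist by compactness. By Lemma (\ref{spectrum-lemma}), a sequence of partners in $U_n$ of a fixed element is bounded. Hence $(S,U,V)$ is a modular correspondence, and passing to the limit shows that its distortion is zero.

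The set $\mathfrak{G}=\{z\in\D:|z|_S=0\}$ is a closed self-adjoint subspace. If $(a,b)\in\mathfrak{G}$, then $\frac12\|a\|\leq\|b\|\leq2\|a\|$ by Inequality (\ref{numrad-eq}). The projections of $\mathfrak{G}$ to $\A$ and $\B$ are therefore injective with closed ranges, and these ranges are dense because $U\subseteq\mathfrak{G}$. So $\mathfrak{G}$ is the graph of a bounded *-preserving linear bijection $\theta$, which maps $\LB(\Omega_\A)$ onto $\LB(\Omega_\B)$. Products of two elements of $U$ lie in $\mathfrak{G}$, so $\theta$ is multiplicative, by linearity and density.

Let $\module{G}$ be the closed complex linear span of $V$. Inner products of elements of $\module{G}$ belong to $\mathfrak{G}$, that is, $\inner{\eta}{\eta'}=\theta(\inner{\omega}{\omega'})$ for $(\omega,\eta),(\omega',\eta')\in\module{G}$. As above, $\module{G}$ is the graph of a surjective linear isometry $\Theta$, which maps $\DB(\Omega_\A)$ onto $\DB(\Omega_\B)$. Last, $\Theta(a\omega)-\theta(a)\Theta(\omega)$ is orthogonal to the range of $\Theta$, so it is zero.
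\end{proof}

\section{Itineraries}

Every modular bridge yields a modular correspondence, and correspondences can be composed along a trek. We use for this purpose a slight variant of the itineraries of \cite{L-quantum,L-modular}.

\begin{hypothesis}\label{trek-hyp}
Let $(\gamma_1,\ldots,\gamma_n)$ be a trek, where $\gamma_i$ goes from $\Omega_{i-1}$ to $\Omega_i$ and has bridge seminorm $\bn_i$, and where $\Omega_i$ has base $(\A_i,\Lip_i)$. Let $\lambda_i$ be strictly larger than the length of $\gamma_i$, and let $\lambda=\sum_i\lambda_i$. Let $S_i$ be the set of all $(\varphi,\psi)\in\St(\A_{i-1})\times\St(\A_i)$ such that:
\begin{equation*}
\mk(\varphi,\chi\circ\pi)+\mk(\chi\circ\pi',\psi)\leq\lambda_i
\end{equation*}
for some $\chi$ in the level set of $\gamma_i$. It is a correspondence, since $\lambda_i$ exceeds the height of $\gamma_i$.
\end{hypothesis}

\begin{definition}
For $l>0$, an \emph{$l$-itinerary} is a family $(a_0,\ldots,a_n)$ of elements $a_i\in\sa{\A_i}$ with $\Lip_i(a_i)\leq l$ and $\bn_i(a_{i-1},a_i)\leq l\lambda_i$ for all $i$.
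\end{definition}

\begin{lemma}\label{itinerary-lemma}
Assume Hypothesis (\ref{trek-hyp}).
\begin{enumerate}
\item If the real and imaginary parts of $z\in\A_{i-1}$ and $z'\in\A_i$ have Lipschitz seminorm at most $l$, then $|(z,z')|_{S_i}\leq\sqrt2\,l\lambda_i+\bn_i(z,z')$.
\item Every element of $\LB(\Omega_0)$ starts a $1$-itinerary, and every element of $\LB(\Omega_n)$ ends one.
\item For an $l$-itinerary, $|(a_{i-1},a_i)|_{S_i}\leq2l\lambda_i$. Hence $\|\cdot\|$ and $\rad$ change by at most $2l\lambda_i$ at step $i$.
\item Let $(a_i)_i$ be an $l$-itinerary and $(a_i')_i$ an $l'$-itinerary, with $\|a_i\|\leq r$ and $\|a_i'\|\leq s$ for all $i$. Then $\bn_i(a_{i-1}a'_{i-1},a_ia_i')\leq(rl'+sl)\lambda_i$. If $F=F_{1,0}$, then $(a_i\diamond a_i')_i$ is an $(rl'+sl)$-itinerary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\varphi,\psi)\in S_i$ and let $\chi$ be as in Hypothesis (\ref{trek-hyp}). Replacing $\varphi$ and $\psi$ by $\chi\circ\pi$ and $\chi\circ\pi'$ changes the real and the imaginary part of $\varphi(z)-\psi(z')$ by at most $l\lambda_i$ each, and the result is $\chi(\pi(z)x-x\pi'(z'))$. This proves (1). For self-adjoint elements the factor $\sqrt2$ is not needed, and (3) follows with Lemma (\ref{spectrum-lemma}). Assertion (2) holds as $\lambda_i$ exceeds the basic reach. Assertion (4) follows from the identity:
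\begin{equation*}
\pi(aa')x-x\pi'(bb')=\pi(a)\bigl(\pi(a')x-x\pi'(b')\bigr)+\bigl(\pi(a)x-x\pi'(b)\bigr)\pi'(b'),
\end{equation*}
applied to the products in both orders.
\end{proof}

\begin{proposition}\label{lower-prop}
Under Hypothesis (\ref{pair-hyp}), we have:
\begin{equation*}
\dis(\Omega_\A,\Omega_\B)\leq8\,\mprop(\Omega_\A,\Omega_\B)\quad\text{and}\quad\dis(\Omega_\A,\Omega_\B)\leq6\,\dprop(\Omega_\A,\Omega_\B).
\end{equation*}
\end{proposition}

\begin{proof}
Assume Hypothesis (\ref{trek-hyp}) for a trek from $\Omega_\A$ to $\Omega_\B$. Let $S$ be the composition of the relations $S_1,\ldots,S_n$, so that for any elements $z_i\in\A_i$:
\begin{equation}\label{telescope-eq}
|(z_0,z_n)|_S\leq\sum_{i=1}^n|(z_{i-1},z_i)|_{S_i}.
\end{equation}
Let $U$ be the set of pairs of endpoints of $1$-itineraries. By Lemma (\ref{itinerary-lemma}), it is a correspondence, and $|d|_S\leq2\lambda$ for $d\in U$.

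Let $d,d'\in U$ have norms $r,s$, and come from the itineraries $(a_i)_i$ and $(a_i')_i$. If $\min\{r,s\}\leq\lambda$, then $|dd'|_S\leq2rs\leq2\lambda f(r,s)$. Otherwise, we average the bounds on $\|a_i\|$ obtained from the two endpoints, and get $\|a_i\|\leq r+\lambda\leq2r$; likewise $\|a_i'\|\leq2s$. Thus $\Lip_i(a_i\diamond a_i')\leq4f(r,s)$. Inequality (\ref{telescope-eq}) and Assertions (1) and (4) of Lemma (\ref{itinerary-lemma}) give:
\begin{equation*}
|dd'|_S\leq\bigl(4\sqrt2f(r,s)+2(r+s)\bigr)\lambda\leq8\lambda f(r,s).
\end{equation*}

For the bridge $\gamma_i$, with family $(\omega_j,\eta_j)_{j\in J}$ and modular reach $\varrho^\sharp$, let $V_i$ be the set of all $(\omega,\eta)\in\DB(\Omega_{i-1})\times\DB(\Omega_i)$ such that $\kk(\omega,\omega_j)+\kk(\eta,\eta_j)\leq\lambda_i-\varrho^\sharp$ for some $j$. It is a correspondence, since $\lambda_i-\varrho^\sharp$ exceeds the imprint. On a unit ball, we have:
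\begin{equation}\label{gram-eq}
\|\inner{\omega}{\omega'}-\inner{\omega_j}{\omega_k}\|\leq\kk(\omega,\omega_j)+\kk(\omega',\omega_k).
\end{equation}
Hence $\bn_i(\inner{\omega}{\omega'},\inner{\eta}{\eta'})\leq\varrho^\sharp+2(\lambda_i-\varrho^\sharp)\leq2\lambda_i$ for $(\omega,\eta),(\omega',\eta')\in V_i$. If $V$ is the composition of $V_1,\ldots,V_n$, we obtain as before $|\inner{\xi}{\xi'}|_S\leq(\sqrt2h+2)\lambda\leq3\lambda h$ for $\xi,\xi'\in V$. The distortion of $(S,U,V)$ is thus at most $8\lambda$, which proves the first inequality.

Now take a modular tunnel $\Xi$ of extent less than some $\lambda$. Let $S$ consist of the pairs with $\mk(\varphi\circ\theta_\A,\psi\circ\theta_\B)\leq\lambda$, and let $U$ and $V$ be the images of $\LB(\Xi)$ and $\DB(\Xi)$ in $\D$ and $\module{P}$. Then $|d|_S\leq\lambda$ on $U$, and $|\inner{\xi}{\xi'}|_S\leq\sqrt2\lambda h$ on $V$. Any lift of $d\in U$ to $\LB(\Xi)$ has norm at most $\|d\|+\lambda$. The same two cases as above give $|dd'|_S\leq4\sqrt2\lambda f(\|d\|,\|d'\|)$, and the second inequality follows.
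\end{proof}

\begin{remark}
It matters that Inequality (\ref{telescope-eq}) compares values of states, so that errors simply add. The induction in \cite[Proposition 6.7]{L-modular}, in its arXiv version, returns from states to norms at each bridge. This costs a factor greater than $1$ each time, and these factors compound along a trek. Our argument does not use that proposition.
\end{remark}

\section{Junctions}

We turn to the converse problem, which is to build a short trek from a modular correspondence. Hypothesis (\ref{pair-hyp}) is in force throughout this section. Our treks will pass through a single bundle, of the following kind.

\begin{definition}
A \emph{junction of width $\mu$} is a bundle $\Xi=(\module{P},\inner{\cdot}{\cdot},\CDN,\D,\Lip)$ such that:
\begin{enumerate}
\item the coordinate projections map $\LB(\Xi)$ and $\DB(\Xi)$ onto the corresponding balls of $\Omega_\A$ and of $\Omega_\B$,
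\item $|\cdot|_S\leq\mu$ on $\LB(\Xi)$, for some correspondence $S$ between $\St(\A)$ and $\St(\B)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{junction-lemma}
If a junction of width $\mu$ exists, then $\dprop(\Omega_\A,\Omega_\B)\leq\mu$ and $\mprop(\Omega_\A,\Omega_\B)\leq2\mu$.
\end{lemma}

\begin{proof}
A state of $\D$ has the form $(a,b)\mapsto t\varphi(a)+(1-t)\psi(b)$. If $(\varphi',\psi)\in S$, this state is within $\mu$ of $(a,b)\mapsto t\varphi(a)+(1-t)\varphi'(a)$. By symmetry, the junction $\Xi$ is a modular tunnel of extent at most $\mu$.

Let $\E=\A\oplus(\A\otimes\B)$, with the minimal tensor product. Set $x=(1,0)$, $\pi(a)=(a,a\otimes1)$ and $\pi'(a,b)=(a,1\otimes b)$, and take the family of all pairs $(\omega,(\omega,\eta))$ with $(\omega,\eta)\in\DB(\Xi)$. This is a modular bridge from $\Omega_\A$ to $\Xi$, for which $\bn(a',(a,b))=\|a'-a\|$. Its basic reach, modular reach and imprint are zero. Its level set consists of the states of the first summand of $\E$, so its height is at most $\mu$ by the previous paragraph. A bridge from $\Xi$ to $\Omega_\B$ is obtained in the same manner.
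\end{proof}

The next lemma is a form of Rieffel's construction \cite[Theorem 5.2]{Rieffel00}. Its last assertion adapts the diameter bound of \cite{L-quantum,L-compact}.

\begin{lemma}\label{glue-lemma}
Let $S$ be a correspondence between $\St(\A)$ and $\St(\B)$, let $\mu>0$, and let $\sQ$ be a continuous seminorm on $\sa{\D}$ with $\sQ(1)=0$ and $|\cdot|_S\leq\mu\sQ$. Set $\Lip=\max\{\Lip_0,\sQ\}$. If $\sQ(d\diamond d')\leq f(\|d\|,\|d'\|)$ whenever $\Lip(d),\Lip(d')\leq1$, then $(\D,\Lip)$ is an $F$-quantum compact metric space.

Moreover, a junction of width $\Delta$ always exists.
\end{lemma}

\begin{proof}
The seminorm $\Lip$ has the same domain as $\Lip_0$, has a closed unit ball, and satisfies the first of Inequalities (\ref{balls-eq}). If $\Lip(d)=0$, then both coordinates of $d$ are scalars, and they are equal since $|d|_S=0$. Fix $(\varphi,\psi)\in S$. If $\Lip(a,b)\leq1$ and $\varphi(a)=0$, then $|\psi(b)|\leq\mu$. The set of such pairs is thus totally bounded, and Rieffel's criterion applies.

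For the last assertion, take $S=\St(\A)\times\St(\B)$, $\sQ(a,b)=\Delta^{-1}\|a\otimes1-1\otimes b\|$ and $\CDN=\CDN_0$. The seminorm $\sQ$ satisfies the Leibniz inequality, and it is at most $2\leq h$ on contractions, so we obtain a bundle. If $a\in\LB(\Omega_\A)$ and $a-t$ is centered, then $\Lip(a,t)\leq1$, and similarly for $\B$.
\end{proof}

The seminorm $|\cdot|_S$ controls norms only up to the factor $2$ of Inequality (\ref{numrad-eq}), which we cannot afford to lose. We replace it by an equivalent seminorm which satisfies the Leibniz inequality with constant $1$, up to an additive error.

\begin{lemma}\label{N-lemma}
Let $(S,U,V)$ have distortion at most $\delta$, and for $z\in\D$, set:
\begin{equation*}
\sN(z)=\inf\{\|e\|+2|z-(0,e)|_S : e\in\B\}.
\end{equation*}
Let $d\in\sa{\D}$ with $\Lip_0(d)\leq1$, and let $r=\|d\|$.
\begin{enumerate}
\item $\sN$ is a *-invariant seminorm with $|z|_S\leq\sN(z)\leq2|z|_S\leq4\|z\|$ for all $z\in\D$, and $\sN(0,e)=\|e\|$ for all $e\in\B$.
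\item If $d'\in\sa{\D}$, $\Lip_0(d')\leq1$ and $s=\|d'\|$, then:
\begin{equation*}
\sN(dd')\leq r\sN(d')+s\sN(d)+14\delta f(r,s).
\end{equation*}
\item If $z\in\D$, $\|z\|\leq1$ and $\Lip_0(\Re z),\Lip_0(\Im z)\leq h$, then:
\begin{equation*}
\sN(dz)\leq r\sN(z)+\sN(d)+8q\delta(r+1).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from $|(0,e)|_S\leq\|e\|\leq2|(0,e)|_S$ and the triangle inequality.

Choose $\rho\in U$ with the same first coordinate as $d$. Then $\|\rho\|\leq r+\delta$ by Lemma (\ref{spectrum-lemma}), and $\|d-\rho\|=\sN(d-\rho)\leq\sN(d)+2\delta$. Let $z,\zeta\in\D$ be any two elements with the same first coordinate, so that $\|z-\zeta\|\leq\sN(z)+\sN(\zeta)$. The element $dz-\rho\zeta=(d-\rho)z+\rho(z-\zeta)$ has first coordinate zero, so $\sN$ agrees with the norm on it. Using $\delta\sN(z)\leq4\delta\|z\|$, we get:
\begin{equation}\label{N-eq}
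\sN(dz)\leq r\sN(z)+\|z\|\sN(d)+\bigl[6\delta\|z\|+(r+\delta)\sN(\zeta)+\sN(\rho\zeta)\bigr].
\end{equation}

We prove (2). If $\min\{r,s\}\leq\delta$, then $\sN(dd')\leq4rs\leq4\delta f(r,s)$. Otherwise, take $z=d'$ and $\zeta\in U$. The bracket in Inequality (\ref{N-eq}) is then at most $6\delta s+4\delta r+2\delta f(2r,2s)\leq14\delta f(r,s)$.

We prove (3). If $\delta>\frac12$, then $\sN(dz)\leq4r\leq8\delta r$. Otherwise, choose $\rho_1,\rho_2\in U$ with the same first coordinates as $h^{-1}\Re z$ and $h^{-1}\Im z$. Their norms are at most $h^{-1}+\delta\leq1$. For $\zeta=h(\rho_1+i\rho_2)$, we have:
\begin{equation*}
\sN(\zeta)\leq4h\delta\leq2q\delta\quad\text{and}\quad\sN(\rho\zeta)\leq4h\delta f(r+1,1)\leq4q\delta(r+1).
\end{equation*}
As $6\leq2q$, the bracket is at most $8q\delta(r+1)$.
\end{proof}

There are two ways to absorb the error in Assertion (2). One is the excess of $f(r,s)$ over $r+s$, if there is any. The other is always available: the seminorm $\rad$ satisfies the Leibniz inequality with room to spare. The next proposition uses both.

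\begin{proposition}\label{upper-prop}
Let $(S,U,V)$ have distortion at most $\delta>0$. Let $\mu\geq2h\delta$ be such that:
\begin{enumerate}[(a)]
\item for all $r_0,s_0\in[\mu/5,\Delta]$ and all $r\geq r_0$, $s\geq s_0$:
\begin{equation*}
14\delta f(r_0,s_0)\leq\mu\left(f(r,s)-r-s+\frac{r_0s_0}{2\Delta}\right),
\end{equation*}
\item for all $r\geq0$, we have $16q\delta(1+\min\{r,\Delta\})\leq\mu(g(r)-r)$.
\end{enumerate}
Then there exists a junction of width $\mu$.
\end{proposition}

\begin{proof}
By Lemma (\ref{glue-lemma}), we may assume that $\mu\leq\Delta$. With $\sN$ as in Lemma (\ref{N-lemma}), we define on $\sa{\D}$:
\begin{equation*}
\sQ(d)=\frac{\sN(d)}{\mu}+\frac{\rad(d)}{2\Delta},\qquad\Lip=\max\{\Lip_0,\sQ\},
\end{equation*}
and we denote the unit ball of $\Lip$ by $\LB$. Note that $\sQ(1)=0$ and $|\cdot|_S\leq\mu\sQ$. On both $\LB$ and $U$, we have $\Lip_0\leq1$ and $|\cdot|_S\leq\Delta$, hence $\rad\leq\Delta$ by Lemma (\ref{spectrum-lemma}). Since $\sN\leq2\delta\leq\mu/2$ on $U$, it follows that $U\subseteq\LB$.

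\begin{claim}\label{base-claim}
The pair $(\D,\Lip)$ is an $F$-quantum compact metric space.
\end{claim}

Let $d,d'\in\LB$ have norms $r,s$. Write $d=d_0+t$ and $d'=d_0'+t'$, where $d_0,d_0'\in\LB$ are centered, with norms $r_0=r-|t|$ and $s_0=s-|t'|$. Expanding the product gives $\sQ(d\diamond d')\leq\sQ(d_0\diamond d_0')+|t|+|t'|$. By Lemma (\ref{glue-lemma}), it is enough to prove that:
\begin{equation}\label{goal-eq}
\sQ(d_0\diamond d_0')\leq r_0+s_0+\bigl(f(r,s)-r-s\bigr).
\end{equation}
Since $\sQ\leq5\mu^{-1}\|\cdot\|$, this holds when $\min\{r_0,s_0\}\leq\mu/5$. Otherwise, we use $\sN(d_0\diamond d_0')\leq\sN(d_0d_0')$, Assertion (2) of Lemma (\ref{N-lemma}), and $\sQ(d_0),\sQ(d_0')\leq1$, to get:
\begin{align*}
\sQ(d_0\diamond d_0')&\leq r_0\left(1-\frac{s_0}{2\Delta}\right)+s_0\left(1-\frac{r_0}{2\Delta}\right)+\frac{14\delta f(r_0,s_0)}{\mu}+\frac{r_0s_0}{2\Delta}\\
&=r_0+s_0+\frac{14\delta f(r_0,s_0)}{\mu}-\frac{r_0s_0}{2\Delta}.
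\end{align*}
Inequality (\ref{goal-eq}) now follows from Condition (a), and the claim is proved.

Let $\module{V}$ be the set of all elements of $\module{P}$ obtained from $V$ by finitely many operations $\xi\mapsto g(\|d\|)^{-1}d\xi$ with $d\in\LB$. These operations preserve the unit ball of $\CDN_0$, which therefore contains $\module{V}$.

\begin{claim}\label{module-claim}
For all $\xi,\xi'\in\module{V}$, we have $\sN(\inner{\xi}{\xi'})\leq\frac32\mu$.
\end{claim}

We argue by induction on the total number of operations used for $\xi$ and $\xi'$. On $V$, we have the bound $2h\delta\leq\mu$. As $\sN$ is *-invariant, we need only apply one more operation to the first variable. Assume the bound for $z=\inner{\xi}{\xi'}$, and let $d=d_0+t\in\LB$ be as above, so that $r_0\leq\min\{r,\Delta\}$. Assertion (3) of Lemma (\ref{N-lemma}) applies to $d_0$ and $z$. With Condition (b) and $g(r)-r\geq1$, it gives:
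\begin{align*}
\sN(\inner{d\xi}{\xi'})&\leq|t|\sN(z)+r_0\sN(z)+\sN(d_0)+8q\delta(r_0+1)\\
&\leq\tfrac32\mu r+\mu+\tfrac12\mu(g(r)-r)\leq\tfrac32\mu g(r).
\end{align*}
This proves the claim.

Let $\module{K}$ be the closed, complex, absolutely convex hull of $\module{V}$, and let $\CDN$ be its Minkowski gauge. The set $\module{K}$ lies in the unit ball of $\CDN_0$. So it is compact, and $\CDN$ is a norm on the span of $\module{K}$ which dominates the Hilbert module norm. Our operations are linear and continuous, so they preserve $\module{K}$; this is the second of Inequalities (\ref{balls-eq}). In particular, $\dom\CDN$ is invariant under $(1,0)$ and $(0,1)$, which are in $\dom\Lip$. As it contains $V$, it contains $\dom\CDN_{\module{M}}\oplus\dom\CDN_{\module{N}}$, and so it is dense.

Claim (\ref{module-claim}) extends to $\module{K}$ by sesquilinearity and continuity. If $d$ is the real or imaginary part of an inner product of elements of $\module{K}$, then $\Lip_0(d)\leq h$ and $\sQ(d)\leq\frac32+\frac12\leq h$. We have thus built a bundle. It is a junction of width $\mu$, since $U\subseteq\LB\subseteq\LB(\Omega_\A)\times\LB(\Omega_\B)$ and $V\subseteq\module{K}\subseteq\DB(\Omega_\A)\times\DB(\Omega_\B)$.
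\end{proof}

\section{Positive Distance}

It remains to choose the width. This leads to our main theorem.

\begin{theorem}\label{main-thm}
Let $\Omega_\A$ and $\Omega_\B$ be $(F,G,H)$-metrized quantum vector bundles with diameters at most $\Delta$, where $\Delta\geq1$. Let $q=F(1,1,1,1)H(1,1)$ and $\delta=\dis(\Omega_\A,\Omega_\B)$, and let $\Lambda$ be either $\mprop(\Omega_\A,\Omega_\B)$ or $\dprop(\Omega_\A,\Omega_\B)$.
\begin{enumerate}[I.]
\item For every admissible triple:
\begin{equation*}
\frac{\delta}{8}\leq\Lambda\leq\max\left\{64q\Delta\delta,\;16\Delta(q\delta)^{1/3}\right\}.
\end{equation*}
\item If $F=F_{1,0}$, then $\Lambda\leq\max\{64q\Delta\delta,\;34\sqrt{\Delta\delta}\}$.
\item If $F=F_{C,D}$ with $(C,D)\neq(1,0)$, then:
\begin{equation*}
\Lambda\leq\max\left\{64q\Delta,\;\frac{28(2C\Delta+D)}{2(C-1)\Delta+D}\right\}\delta.
\end{equation*}
\item If $F(x,y,l,l')\geq c(xl'+yl)$ and $G(x,l,z)\geq c(x+l)z$ identically, for some $c>1$, then regardless of the diameters:
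\begin{equation*}
\Lambda\leq\frac{32qc}{c-1}\,\delta.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound is Proposition (\ref{lower-prop}). With Lemmas (\ref{junction-lemma}) and (\ref{glue-lemma}), it shows that the distortion $\dis(\Omega_\A,\Omega_\B)$ is finite. The upper bounds are continuous in $\delta$, so we may prove them for an arbitrary $\delta>\dis(\Omega_\A,\Omega_\B)$. In each case, let $\mu$ be half of the stated upper bound, and note that $\mu\geq2h\delta$. By Lemma (\ref{junction-lemma}), it suffices to check Conditions (a) and (b) of Proposition (\ref{upper-prop}).

In the first three cases, $\mu\geq32q\Delta\delta$, and (b) holds since $g(r)-r\geq1$. We check (a).

In Case I, we have $f(r_0,s_0)\leq\Delta^2f(1,1)\leq\frac12q\Delta^2$ and $\mu^3\geq512\Delta^3q\delta$. Therefore:
\begin{equation*}
14\delta f(r_0,s_0)\leq7q\Delta^2\delta\leq\frac{\mu^3}{50\Delta}\leq\mu\frac{r_0s_0}{2\Delta}.
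\end{equation*}

In Case II, we have $r_0+s_0\leq10r_0s_0/\mu$ and $\mu^2\geq280\Delta\delta$. Therefore $14\delta(r_0+s_0)\leq\mu r_0s_0/(2\Delta)$.

In Case III, let $u=r_0+s_0\leq2\Delta$. Then:
\begin{equation*}
\frac{f(r,s)-r-s}{f(r_0,s_0)}\geq1-\frac{u}{Cu+D}\geq\frac{2(C-1)\Delta+D}{2C\Delta+D}\geq\frac{14\delta}{\mu}.
\end{equation*}

In Case IV, we have $f(r,s)-r-s\geq\frac{c-1}{c}f(r_0,s_0)$ and $g(r)-r\geq(c-1)(r+1)$. Both (a) and (b) follow from $\frac{c-1}{c}\mu=16q\delta$.
\end{proof}

\begin{remark}
In \cite{L-modular}, treks may be restricted to a compatible class of bridges. This can only increase the propinquity, so our lower bound persists, and fully quantum isometric bundles are at distance zero by the definition of compatibility. Thus Theorem (\ref{main-thm}) and Proposition (\ref{zero-prop}) contain \cite[Theorem 6.11]{L-modular} in its full generality.
\end{remark}

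\section{The Leibniz Case}

The exception in Assertion III of Theorem (\ref{main-thm}) is genuine. Our example is inspired by the facts that operator Lipschitz functions are differentiable \cite{Johnson75} and that the absolute value is not operator Lipschitz \cite{Kato73}. We borrow from that subject the use of the Hilbert matrix along a geometric progression; see the survey \cite{Aleksandrov16}. It lets us move one point of a space with small distortion, so that slowly varying functions are shifted by much more than the distortion, while a rapidly varying product of these functions is hardly shifted. No short Leibniz trek can do this.

\begin{theorem}\label{counter-thm}
Let $F=F_{1,0}$, with $G$ and $H$ arbitrary. For every $K>0$, there exist two bundles $\Omega$ and $\Omega'$ of diameter at most $2$, over finite dimensional C*-algebras, such that:
\begin{equation*}
\mprop(\Omega,\Omega')>K\dis(\Omega,\Omega').
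\end{equation*}
\end{theorem}

\begin{proof}
The phenomenon occurs in the base, and both modules will be $\{0\}$. Fix $n\geq2$. For $i\in\{1,\ldots,n\}$, set:
\begin{equation*}
x_i=2^{-i},\quad c_i=\frac1n\sum_{j=i+1}^n\frac{1}{j-i}\leq1,\quad W=\sum_{i=1}^nc_i=\sum_{k=2}^n\frac1k,\quad\nu=\sum_{i=1}^n\frac{c_i}{x_i}\geq W.
\end{equation*}
Fix an integer $m\geq15\nu/W$. Let $\mathfrak{Q}$ be the tensor product of $m$ copies of $M_2(\C)$, and let $X_k,Z_k$ be anticommuting self-adjoint unitaries in the $k$-th factor. Let $E=\{0,\pm x_1,\ldots,\pm x_n\}$ and $\A=C(E,\mathfrak{Q})\oplus\C^2$.

For $z\in\A$, we write $z(x)$ for the values of its first component, and $\lip(z)$ for the Lipschitz constant of this component. Let $\partial z\in M_n(\mathfrak{Q})$ have zero diagonal and, for $i\neq j$, the entries:
\begin{equation*}
(\partial z)_{ij}=\frac{z(x_i)-z(-x_j)}{(j-i)(x_i+x_j)}.
\end{equation*}
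We have $\partial(zz')=\operatorname{diag}(z(x_i))\,\partial z'+\partial z\,\operatorname{diag}(z'(-x_j))$. Hence the seminorm $\ell(z)=\lip(z)+\|\partial z\|$ satisfies $\ell(zz')\leq\|z\|\ell(z')+\ell(z)\|z'\|$. On $\sa{\A}$, we set $\Lip_\ast=\frac18(\ell+\rad)$.

Define $u_k\in\A$ by $u_k(x)=\cos(x)Z_k+\sin(x)X_k$, with second component $0$. Let $w\in\A$ have first component $\frac1mu_1\cdots u_m$ and second component $(1,-1)$. The elements of $\mathcal{C}=\{u_1,\ldots,u_m,w\}$ are commuting, self-adjoint, centered, and of norm $1$.

The image under $\partial$ of the function $x\mapsto x$ is the Hilbert matrix with entries $1/(j-i)$. Its norm is at most $\pi$, as it is a section of a Toeplitz matrix whose symbol is a sawtooth function bounded by $\pi$. By the Leibniz inequality, the image of $x\mapsto x^p$ has norm at most $\pi p2^{1-p}$. Summing the series for cosine and sine gives $\|\partial u_k\|\leq\pi\sqrt{e}<6$. So $\ell(u_k)\leq7$, whence $\ell(w)\leq7$, and $\Lip_\ast\leq1$ on $\mathcal{C}$.

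Let $\mathcal{K}=\{a\in\sa{\A}:\Lip_\ast(a)\leq1,\ \|a\|\leq\frac23\}$, and let $\Lip$ be the Minkowski gauge of the closed set:
\begin{equation*}
\LB=\R+\conv(\mathcal{C}\cup-\mathcal{C}\cup\mathcal{K}).
\end{equation*}
By construction:
\begin{equation}\label{sandwich-eq}
\max\{\Lip_\ast,\rad\}\leq\Lip\leq\max\{\Lip_\ast,\tfrac32\|\cdot\|\}.
\end{equation}
In particular, $\ell\leq8$ on $\LB$. Last, for $z\in\A$, set:
\begin{equation*}
P_\pm(z)=\sum_{i=1}^nc_i\frac{z(\pm x_i)-z(0)}{x_i},\quad\text{so that}\quad\|P_\pm(z)\|\leq\min\{W\lip(z),2\nu\|z\|\}.
\end{equation*}
For $\varepsilon>0$, let $T_\pm z$ be obtained from $z$ by replacing the single value $z(0)$ with $z(0)+\varepsilon P_\pm(z)$. We keep $n$ and $m$ fixed and take $\varepsilon$ small, with $\varepsilon\nu<1$ and $\varepsilon\nu W\leq1$. The maps $T_\pm$ are then invertible, unital and completely positive. We set $\Lip_\varepsilon=\Lip\circ T_+^{-1}$.

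\begin{claim}
For small $\varepsilon$, both $(\A,\Lip)$ and $(\A,\Lip_\varepsilon)$ are $F_{1,0}$-quantum compact metric spaces of diameter at most $2$.
\end{claim}

Both seminorms have kernel $\R$, and $\A$ is finite dimensional. The bound on the diameters holds since $\rad(T_+a)\leq\rad(a)\leq\Lip(a)$. Only the Leibniz inequality remains. Let $a,a'$ be centered with $\Lip(a)=\Lip(a')=1$, and with norms $r,s\in(0,1]$. Then $\ell(a)\leq8-r$ and $\ell(a')\leq8-s$, so:
\begin{equation*}
\Lip_\ast(a\diamond a')\leq\tfrac18\bigl(r(8-s)+s(8-r)+rs\bigr)<r+s.
\end{equation*}
As $\frac32rs<r+s$ too, Inequality (\ref{sandwich-eq}) gives $\Lip(a\diamond a')<r+s$. By compactness and homogeneity, there is $\kappa<1$ such that $\Lip(a\diamond a')\leq\kappa(\|a\|\Lip(a')+\|a'\|\Lip(a))$ for all centered $a,a'$. As $\varepsilon\to0$, the ratio $\Lip_\varepsilon/\Lip$ tends to $1$ uniformly on nonscalar elements. So for small $\varepsilon$, both seminorms satisfy the Leibniz inequality on centered elements. It extends to all elements by the expansion used in Claim (\ref{base-claim}).

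We denote by $\Omega$ and $\Omega_\varepsilon$ the zero modules over these two spaces.

\begin{claim}\label{small-dis-claim}
For small $\varepsilon$, we have $\dis(\Omega,\Omega_\varepsilon)\leq120\varepsilon$.
\end{claim}

Let $z\in\A$. For $i<j$, the elements $(j-i)(\partial z)_{ij}$ and $(j-i)(\partial z)_{ji}$ are given, for the two choices of signs, by:
\begin{equation*}
\frac{z(\pm x_i)-z(\mp x_j)}{x_i+x_j}=\frac{x_i}{x_i+x_j}\cdot\frac{z(\pm x_i)-z(0)}{x_i}+\frac{x_j}{x_i+x_j}\cdot\frac{z(0)-z(\mp x_j)}{x_j}.
\end{equation*}
This is within $2^{1+i-j}\lip(z)$ of $(z(\pm x_i)-z(0))/x_i$. Summing, we see that $P_+(z)+P_-(z)$ is within $4\lip(z)$ of $\frac1n\sum_{i,j}(\partial z)_{ij}$, which is a compression of $\partial z$. Hence $\|P_+(z)+P_-(z)\|\leq4\ell(z)$. Now $T_-T_+z-z$ is supported at $0$, where its value is $\varepsilon(P_+(z)+P_-(z))-\varepsilon^2\nu P_+(z)$. Thus:
\begin{equation}\label{inverse-eq}
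\|T_-T_+z-z\|\leq5\varepsilon\ell(z).
\end{equation}

Let $a,a'\in\LB$ have norms $r,s$, and let $t=\max\{r,s\}$. The element $T_+(aa')-T_+(a)T_+(a')$ is supported at $0$, where its value is:
\begin{equation*}
\varepsilon\sum_{i=1}^nc_i\frac{(a(x_i)-a(0))(a'(x_i)-a'(0))}{x_i}-\varepsilon^2P_+(a)P_+(a').
\end{equation*}
The $i$-th term of the sum has norm at most $\min\{64x_i,4t^2/x_i\}$. Splitting at $x_i=t/4$ into two geometric series bounds the sum by $64t$. The last term has norm at most $16\varepsilon^2W\nu s\leq16\varepsilon s$. Thus:
\begin{equation}\label{mult-eq}
\|T_+(aa')-T_+(a)T_+(a')\|\leq80\varepsilon(r+s).
\end{equation}

Let $S$ consist of all pairs $(\psi\circ T_+,\psi)$ and $(\varphi,\varphi\circ T_-)$, and let $U=\{(a,T_+a):a\in\LB\}$ and $V=\{(0,0)\}$. For all $z,z'\in\A$, we have:
\begin{equation*}
|(z,z')|_S\leq\|T_+z-z'\|+\|T_-T_+z-z\|.
\end{equation*}
Since $\ell(a)\leq8$ and $\ell(aa')\leq8(r+s)$, the claim follows from Inequalities (\ref{inverse-eq}) and (\ref{mult-eq}).

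Set $b_k=T_+u_k$ and $b=T_+w$. The elements $b_k$ commute, so $p=b_1\cdots b_m$ is an iterated Jordan product. Let $y=b\circ b_1$. As $\varepsilon\to0$, we have $\|y\|\to\|wu_1\|=1/m$.

\begin{claim}\label{commutator-claim}
For small $\varepsilon$, we have $\|\{y,p\}\|\geq W\varepsilon/2$.
\end{claim}

We have $P_+(u_k)=\alpha Z_k+\beta X_k$, where $\alpha\in\R$ and $\beta=\sum_ic_i\sin(x_i)/x_i\geq\frac{9}{10}W$. With $Z=Z_1\cdots Z_m$, we get $p(0)=Z+\varepsilon p_1+O(\varepsilon^2)$ and $y(0)=y_0+\varepsilon y_1+O(\varepsilon^2)$, where:
\begin{equation*}
p_1=m\alpha Z+\beta\sum_{k=1}^mX_kZ_kZ,\quad y_0=\frac{Z_2\cdots Z_m}{m},\quad y_1=P_+(w)\circ Z_1+\frac{Z\circ P_+(u_1)}{m}.
\end{equation*}
The values of $w$ on $E$ have norm $1/m$, so $\|y_1\|\leq(2\nu+W)/m\leq W/5$. The element $y_0$ commutes with $Z$ and with $X_1Z_1Z$, and it anticommutes with $X_kZ_kZ$ for $k\geq2$. The elements $iX_kZ_k$ are nonscalar self-adjoint unitaries in distinct tensor factors. Since $m\geq15$, it follows that:
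\begin{equation*}
\|\{y_0,p_1\}\|=\frac{\beta}{m}\Bigl\|\sum_{k=2}^mX_kZ_k\Bigr\|=\beta\,\frac{m-1}{m}\geq\frac45W.
\end{equation*}
So $\{y,p\}(0)=\varepsilon(\{y_0,p_1\}+\{y_1,Z\})+O(\varepsilon^2)$ has norm at least $\frac35W\varepsilon-O(\varepsilon^2)$, which proves the claim.

\begin{claim}\label{large-prop-claim}
For small $\varepsilon$, we have $\mprop(\Omega_\varepsilon,\Omega)\geq W\varepsilon/200$.
\end{claim}

Suppose that, for a sequence of values of $\varepsilon$ tending to $0$, there are treks from $\Omega_\varepsilon$ to $\Omega$ of length less than $\lambda=W\varepsilon/200$. Choose numbers $\lambda_i$ with sum $\lambda$ as in Hypothesis (\ref{trek-hyp}).

Each of $b,b_1,\ldots,b_m$ lies in $\LB(\Omega_\varepsilon)$ and has $\pm1$ in its spectrum. By Lemma (\ref{itinerary-lemma}), it starts a $1$-itinerary, ending at some $a\in\LB$ with $\rad(a)\geq1-2\lambda$. Write $a=t+(1-\tau)v+\tau v'$ with $t\in\R$, $\tau\in[0,1]$, $v\in\conv(\mathcal{C}\cup-\mathcal{C})$ and $v'\in\mathcal{K}$. Then $\rad(a)\leq1-\tau/3$. So $\tau\leq6\lambda$, and $\|a-(t+v)\|\leq\frac53\tau\leq10\lambda$.

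We append to the trek the bridge from $\Omega$ to itself given by $\E=\A$, $x=1$ and the identity maps. It has length zero, and we assign to it the number $10\lambda$. The sum of the assigned numbers is now $11\lambda$, and each of our $m+1$ itineraries extends to a $1$-itinerary ending at its element $t+v$. These endpoints all commute.

We now apply Assertions (3) and (4) of Lemma (\ref{itinerary-lemma}), as $\varepsilon\to0$ with $m$ fixed. The entries of our itineraries have norm $1+o(1)$. So $p$ starts an $(m+o(1))$-itinerary whose entries have norm $1+o(1)$, and $y$ starts a $(2+o(1))$-itinerary whose entries have norm $1/m+o(1)$. Therefore $\{y,p\}$ starts a $(3+o(1))$-itinerary, which ends at the Lie product of two commuting elements, namely at $0$. Hence:
\begin{equation*}
\|\{y,p\}\|\leq2(3+o(1))\cdot11\lambda=\left(\tfrac{33}{100}+o(1)\right)W\varepsilon,
\end{equation*}
which contradicts Claim (\ref{commutator-claim}).

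Since $W\to\infty$ as $n\to\infty$, the theorem follows from Claims (\ref{small-dis-claim}) and (\ref{large-prop-claim}).
\end{proof}

\begin{corollary}
Let $F=F_{C,D}$, with $G$ and $H$ arbitrary, and let $\Delta\geq2$. The functions $\mprop$ and $\dis$ are Lipschitz equivalent on the bundles of diameter at most $\Delta$ if and only if $(C,D)\neq(1,0)$.
\end{corollary}

\begin{proof}
Combine Assertions I and III of Theorem (\ref{main-thm}) with Theorem (\ref{counter-thm}).
\end{proof}

\section{Convergence and Total Boundedness}

The weights in Definition (\ref{dis-def}) serve our Lipschitz estimates. For topological questions they can be discarded, and all reference to $(F,G,H)$ then disappears.

\begin{definition}
Under Hypothesis (\ref{pair-hyp}), let $\dis_0(\Omega_\A,\Omega_\B)$ be the infimum of all $\varepsilon>0$ for which there exist correspondences $S$ and $V$ as in Definition (\ref{dis-def}), and a correspondence $U_0$ between the sets of centered elements of $\LB(\Omega_\A)$ and of $\LB(\Omega_\B)$, such that for all $d,d'\in U_0$ and $\xi,\xi'\in V$:
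\begin{equation*}
\max\{|d|_S,\,|dd'|_S,\,|\inner{\xi}{\xi'}|_S\}\leq\varepsilon.
\end{equation*}
\end{definition}

\begin{theorem}\label{convergence-thm}
The functions $\mprop$, $\dprop$, $\dis$ and $\dis_0$ define the same convergent sequences, with the same limits, and the same Cauchy sequences in the class of $(F,G,H)$-metrized quantum vector bundles. In particular, these notions are the same for all admissible triples which apply to the bundles involved.
\end{theorem}

\begin{proof}
Let $S$, $U_0$ and $V$ be given for some $\varepsilon$, and set $U=U_0+\R$. Any $d,d'\in U_0$ are centered in $\D$, and:
\begin{equation*}
|dd'|_S\leq\min\{\varepsilon,2\|d\|\|d'\|\}\leq\sqrt\varepsilon\,(\|d\|+\|d'\|).
\end{equation*}
Adding scalars $t,t'$ to $d,d'$ increases the left side by at most $\varepsilon(|t|+|t'|)$, and it increases $\|d\|+\|d'\|$ by exactly $|t|+|t'|$. Hence:
\begin{equation}\label{dis0-eq}
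\dis\leq\max\bigl\{\dis_0,\sqrt{\dis_0}\bigr\}.
\end{equation}

Conversely, let $(S,U,V)$ have distortion $\delta\leq\frac12$. For each $d\in U$ with a centered coordinate, let $d_0$ be obtained by centering the other coordinate. These elements $d_0$ form a correspondence $U_0$. By Lemma (\ref{spectrum-lemma}), we have $\|d-d_0\|\leq\delta$, $|d_0|_S\leq2\delta$, and $\|d\|,\|d_0\|\leq\Delta$. Thus $|d_0d_0'|_S\leq\delta f(\Delta,\Delta)+4\Delta\delta$, and we get $\dis_0\leq2q\Delta^2\delta$.

With Theorem (\ref{main-thm}), these estimates show that the four functions are uniformly equivalent on any class of bounded diameter. By Lemma (\ref{spectrum-lemma}), the diameters of two bundles differ by at most $2\dis$. So, by Proposition (\ref{lower-prop}) and Inequality (\ref{dis0-eq}), diameters are bounded along any sequence which is convergent or Cauchy for one of the four functions.
\end{proof}

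We end with an analogue for bundles of Gromov's criterion \cite{Gromov81}. Without modules, such criteria were obtained by Rieffel \cite{Rieffel00} and by Li \cite{Li03} for their distances, and by Latr\'emoli\`ere \cite{L-compact} for the dual propinquity within the closure of the finite dimensional spaces. Theorem (\ref{main-thm}) lets us use the classical pigeonhole argument, with no finite dimensional approximation.

\begin{theorem}
A class of $(F,G,H)$-metrized quantum vector bundles is totally bounded for $\mprop$ if and only if:
\begin{enumerate}
\item the diameters of its members are bounded,
\item for every $\varepsilon>0$, the numbers of balls of radius $\varepsilon$ needed to cover $(\St(\A),\mk)$ and $(\DB(\Omega),\kk)$ are bounded as $\Omega$, with base algebra $\A$, ranges over the class.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(S,U,V)$ have distortion at most $\delta$. For $(\varphi,\psi),(\varphi',\psi')\in S$ and $(\omega,\eta),(\omega',\eta')\in V$, Definition (\ref{dis-def}) and Inequality (\ref{numrad-eq}) give:
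\begin{equation*}
\mk(\psi,\psi')\leq\mk(\varphi,\varphi')+2\delta,\qquad\kk(\eta,\eta')\leq2\kk(\omega,\omega')+4h\delta.
\end{equation*}
For each single bundle, both metric spaces in (2) are compact. By Proposition (\ref{lower-prop}), these inequalities transfer bounds from the members of a sufficiently fine finite net to the whole class. So (1) and (2) are necessary.

Assume (1), with a bound $\Delta\geq1$, and (2). Let $\varepsilon>0$. The centered elements of $\LB(\Omega)$ embed isometrically, for the uniform norm, into the $1$-Lipschitz functions on $\St(\A)$ bounded by $\Delta$. Rounding their values on a net of $\St(\A)$ shows that their covering numbers are also bounded over the class. So there is an integer $n$ such that each member of the class has $\varepsilon$-dense $n$-tuples $(\varphi_i)_i$, $(a_i)_i$ and $(\omega_i)_i$ in $\St(\A)$, in the centered part of $\LB(\Omega)$, and in $(\DB(\Omega),\kk)$.

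The numbers $\varphi_i(a_j)$, $\varphi_i(a_ja_k)$ and $\varphi_i(\inner{\omega_j}{\omega_k})$ are bounded by $\Delta^2$. We can thus split the class into finitely many parts, on each of which each of these numbers varies by at most $\varepsilon$. For two bundles in the same part, we relate two points when they lie within $\varepsilon$ of entries with the same index. By Inequalities (\ref{balls-eq}) and (\ref{gram-eq}), moving all arguments to such entries changes $\varphi(a)$, $\varphi(aa')$ and $\varphi(\inner{\omega}{\omega'})$ by at most:
\begin{equation*}
2\varepsilon,\qquad(2\Delta+\sqrt2f(\Delta,\Delta))\varepsilon,\qquad(2+\sqrt2h)\varepsilon,
\end{equation*}
respectively. Each of these is at most $2q\Delta^2\varepsilon$, so $\dis_0\leq5q\Delta^2\varepsilon$ on each part. By Inequality (\ref{dis0-eq}) and Theorem (\ref{main-thm}), the diameters of the parts for $\mprop$ tend to $0$ with $\varepsilon$. The class is therefore totally bounded.
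\end{proof}

\end{document}
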